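\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cost}{cost}
\newcommand{\dto}{\overset{D}{\Rightarrow}}

\begin{document}

\title[Condensation in Random Posets]{Scaling Limits for Partial Orders with
Few Incomparable Pairs: Condensation and the Incomparability Window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the evolution of a uniformly random partial order on $n$ elements
with $m=o(n^2)$ incomparable pairs. There is a critical density $\rho_c$ beyond
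which the excess pairs condense on a stack of antichains, whose sizes follow a
$\sin^2$ profile. The stack absorbs almost all elements when $m$ reaches an
explicit multiple of $n^{5/3}(\log n)^{1/3}$. We find the width, the limit law
of the number of elements incomparable to a random element, and the sharp
stretched exponential correction to the number of such orders.
\end{abstract}

\maketitle

\section{Introduction}
Almost every finite poset consists of three large antichains \cite{KR}, so a
typical element is incomparable to a positive fraction of the others. Much less
is known about random posets that are close to total orders. Bhatnagar,
Crawford, Mossel and Sen \cite{BCMS} proposed to study them through the
\emph{incomparability window}, the number of elements incomparable to a random
element. For a uniform poset of width two they proved a Rayleigh limit on the
scale $\sqrt n$, and they asked what happens for wider posets.

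Here we put no bound on the width. We prescribe instead the number $m$ of
incomparable pairs, or equivalently the mean window $2m/n$. This is Dhar's model
\cite{Dh}, the analogue for posets of the random graph $G(n,m)$. Pr\"omel, Steger
and Taraz \cite{PST} determined its entropy for $m$ of order $n^2$. We treat the
range from linear $m$ to $m=o(n^2)$, and find two further phase transitions.

\subsection{Results}
Let $\PP_{n,m}$ be the set of posets on $[n]$ with exactly $m$ incomparable
pairs. The \emph{incomparability graph} $G_P$ of a poset $P$ has these pairs as
its edges. Its components are the \emph{factors} of $P$, and the degree $I_P(x)$
is the window of $x$. In both theorems $P$ is uniform on $\PP_{n,m}$, and $U_n$
is uniform on $[n]$ and independent of $P$.

Let $\psi=1.4655\ldots$ be the real root of $\psi^3=\psi^2+1$, and put
\[
q=\psi^{-2}=\psi-1,\quad \kappa=\log\psi,\quad
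\sigma=\frac q{1+q}=0.3176\ldots,\quad a=\tfrac12+\sigma,\quad
\gamma=\frac{8\pi^2\kappa}{27a^3}.
\]
Set $m_*=\big(n^5\log n/(6\gamma)\big)^{1/3}$.

\begin{theorem}\label{thm:window}
There are a constant $\rho_c\in(0,\infty)$ and laws $\pi_\rho$ on
$\{0,1,2,\dots\}$ with mean $2\rho$, for $0<\rho\le\rho_c$, with the following
properties.
\begin{enumerate}[(i)]
\item If $m/n\to\rho\in(0,\rho_c]$, then $I_P(U_n)\dto\pi_\rho$. If moreover
$m=\lfloor\rho n\rfloor$, then with high probability every factor has
$O(\log n)$ elements.
\item If $\liminf m/n>\rho_c$ and $m=o(n^{5/3}(\log n)^{-4/3})$, then
$I_P(U_n)\dto\pi_{\rho_c}$.
\item If $m=o(n^2)$ and $m/m_*\to c\in(0,\infty]$, then with
$\alpha=\min\{1,c^{3/5}\}$,
\[
\frac nm\,I_P(U_n)\dto\frac{8}{3\alpha}\,\xi\,X,
\]
where $\xi\sim\mathrm{Bernoulli}(\alpha)$ and
$X\sim\mathrm{Beta}(\frac32,\frac12)$ are independent.
\end{enumerate}
\end{theorem}

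Thus the typical window stays bounded while the mean window grows to nearly
$n^{2/3}$. Our main theorem locates the remaining pairs. For
$M=m-\rho_cn>1$ define
\begin{gather*}
N=\min\Big\{n,\Big(\frac{10\gamma M^3}{\log M}\Big)^{1/5}\Big\},\qquad
W=\frac{4M}{3aN},\qquad L=\frac{2N}{W},\\
J=\frac{\gamma M^3}{N^4}+\frac25N\log M .
\end{gather*}

\begin{theorem}\label{thm:main}
There is a constant $z_c>0$ such that, if $m=o(n^2)$ and $M\ge n^{3/4}$, then
\begin{equation}\label{eq:count}
|\PP_{n,m}|=n!\,z_c^{-n}\,\psi^{2m}\,e^{-(1+o(1))J}.
\end{equation}
Moreover, with high probability $P$ has width $(1+o(1))W$ and contains disjoint
antichains $B_1,\dots,B_k$, where $k=(1+o(1))L$, such that uniformly in $i$:
\begin{enumerate}[(i)]
\item $|B_i|=W\sin^2(\pi i/k)+o(W)$;
\item all of $B_i$ lies below all of $B_j$ whenever $j\ge i+2$;
\item a fraction $\sigma+o(1)$ of the pairs $(u,v)\in B_i\times B_{i+1}$ are
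incomparable, and the others satisfy $u<v$.
\end{enumerate}
\end{theorem}

The $B_i$ together contain $(1+o(1))N$ elements and $(1+o(1))M$ incomparable
pairs. As $m/n$ passes $\rho_c$, the width jumps from $O(\log n)$ to order
$n^{2/5}(\log n)^{1/5}$. When $N<n$ we have
$J=\frac12(10\gamma)^{1/5}M^{3/5}(\log M)^{4/5}$. When $m_*\ll m\ll n^2$, formula
\eqref{eq:count} reads
\[
\log|\PP_{n,m}|=2\kappa m-(\gamma+o(1))\,m^3/n^4,
\]
and the second assertion is a Kleitman--Rothschild theorem with about
$3an^2/(2m)$ layers.

\begin{remark}
The constants have a simple origin. Take a sequence of antichains of sizes $n_i$,
$i\in\mathbb Z$, finitely many of them nonempty. Put each below all those at
least two places later, and choose the upward relations between consecutive ones
freely. Every choice gives a poset. If each incomparable pair has weight $q$, the
total weight is
\begin{equation}\label{eq:layered}
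q^{\sum\binom{n_i}2}(1+q)^{\sum n_in_{i+1}}
=\psi^{\sum n_i-\frac12\sum(n_{i+1}-n_i)^2}.
\end{equation}
Our $q$ is the one weight for which the quadratic terms reduce to a Dirichlet
energy. The difficulty is to show that all other posets do no better, up to a
factor $e^{o(J)}$. This allows an error of only $o(\log n)$ per element of the
stack.
\end{remark}

\subsection{Definitions and Notation}
We write $e(P)$ and $\Delta(P)$ for the number of edges and the maximum degree of
$G_P$, and $\Inc(x)$ for the set of elements incomparable to $x$. A poset is the
linear sum of its factors, that is, they can be listed so that each lies wholly
below the next. As in \cite{BCMS}, let $\tau_P(x)=|\{u:u\le x\}|$.

Suppose that $\Delta(P)\le\Delta$. In any linear extension the position of $x$
lies in $[\tau(x),\tau(x)+\Delta]$. Hence
\begin{equation}\label{eq:tau}
\tau(u)>\tau(x)+\Delta\quad\Longrightarrow\quad u>x .
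\end{equation}
Also, two incomparable elements are fewer than $2\Delta$ positions apart, since
everything between them is incomparable to one of them.

For $f:\mathbb Z\to\mathbb R$ we write
$\|\nabla f\|^2=\sum_i(f(i+1)-f(i))^2$. We use the sharp Nash inequality on the
line \cite{CL}, see also \cite{BDS}. It states that for $0\le u\in H^1\cap L^1$,
\begin{equation}\label{eq:nash}
\Big(\int u^2\Big)^3\le\frac{27}{16\pi^2}\Big(\int u\Big)^4\int u'^2,
\end{equation}
with equality exactly for the translates, dilates and multiples of
$u_0(t)=\sin^2(\pi t)\mathbf 1_{[0,1]}(t)$.

\subsection{Related Models and Earlier Work}
Brightwell and Goodall \cite{BG} counted posets of fixed width up to polynomial
factors, and the decomposition into factors is used there and in \cite{BCMS}.
The model $\PP_{n,m}$ was studied by Dhar \cite{Dh} and by Kleitman and Rothschild
\cite{KR2}. Layered posets as in \eqref{eq:layered} come from that work. They
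were shown in \cite{PST} to give the correct entropy for each fixed value of
$m/n^2$, with infinitely many phase transitions. That result has an error
$o(n^2)$ in the exponent, so it does not resolve our range.

Condensation caused by a quadratic constraint occurs for independent variables
\cite{Ch}. Extended condensates with a deterministic shape have been studied in
mass transport models with a gradient interaction \cite{EHM,WSJM}. There the
sites and the interaction are part of the definition, whereas here they have to
be extracted from the poset.

Several ingredients of the proof are borrowed. Counting posets by deleting
elements is the method of \cite{KR}. The greedy construction in Step 1 of
Lemma~\ref{lem:structure} is the graph container argument of \cite{KW,Sa}. The
encoding of successive deletions is in the spirit of \cite{Mo}, and the surgery
in Proposition~\ref{prop:gap} follows the pattern theorem of \cite{Ke}.

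\subsection{Open Problems}
The main question we leave open is how the stack first forms, in the range
$0<M<n^{3/4}$. The uniform poset of fixed width $k\ge3$, proposed in \cite{BCMS},
is a different model and is not treated here. Section~\ref{sec:conc} gives more
detail and further questions.

\subsection{Organization of the Paper and Proof Structure}
\begin{itemize}
\item Section~\ref{sec:layers} proves a dichotomy. Either some element is
exponentially costly to insert, or every large antichain is an exact layer.
\item Section~\ref{sec:peel} uses this to take an arbitrary poset apart, and
bounds the weight of the ways to reassemble it. These two sections are the core
of the paper.
\item Section~\ref{sec:factors} shows that factor sizes have exponential tails
even at the weight $q$. This defines $\rho_c$, $z_c$ and $\pi_\rho$.
\item Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and
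Section~\ref{sec:window} proves Theorem~\ref{thm:window}.
\end{itemize}

\section{Defects and Layers}\label{sec:layers}
In this section $\Delta$ is a large integer and all posets satisfy
$\Delta(P)\le\Delta$. For a poset $Q$ and an integer $t$, let
$V(Q,t)=\{u\in Q:|\tau_Q(u)-t|\le3\Delta\}$. This set has at most $8\Delta$
elements. For $x\in P$ put $V_x=V(P-x,\tau_P(x))$. By \eqref{eq:tau},
$\Inc(x)\subseteq V_x$, and the relation of $x$ to each element outside $V_x$ is
determined by $P-x$ and $\tau_P(x)$.

Let $V=V(Q,t)$ and let $S\subseteq V$ with $|S|\le8\sqrt\Delta$. The following
subsets of $V$ are called \emph{basic}:
\begin{itemize}
\item the up-set $S^\uparrow$ and the down-set $S^\downarrow$ generated by $S$
in $V$;
\item the set $R(S)=V\setminus(S^\uparrow\cup S^\downarrow)$;
\item for $0\le r\le8\Delta$, the set $R(S,r)$ of elements of $R(S)$ comparable
to at most $r$ other elements of $R(S)$.
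\end{itemize}
There are $e^{O(\sqrt\Delta\log\Delta)}$ basic sets. A \emph{frame} is a partition
of $V$ whose parts are Boolean combinations of the same seven basic sets.

For $T\subseteq V_x$, let $h_x(T)$ be the entropy of the relation (above, below or
incomparable) between $x$ and a uniform element of $T$. Put
\[
\phi_x(T)=|T|\,h_x(T)-2\kappa\,|T\cap\Inc(x)|.
\]

\begin{definition}
An element $x$ is a \emph{$(\Delta,\delta)$-defect} if
$\sum_{T}\phi_x(T)\le-\delta\Delta$, where $T$ runs over the parts of some frame
of $V_x$.
\end{definition}

This property depends only on the poset induced on $V_x\cup\{x\}$.

\begin{lemma}\label{lem:insert}
Fix $\delta>0$ and let $\Delta$ be large. Given $Q$ and $t$, the sum of
$q^{I_P(x)}$ over all $P$ with $P-x=Q$ and $\tau_P(x)=t$ in which $x$ is a
$(\Delta,\delta)$-defect is at most $e^{-2\delta\Delta/3}$.
\end{lemma}

\begin{proof}
There are $e^{o(\Delta)}$ ways to choose a frame together with the number of
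elements of each part in each of the three relations to $x$. Each choice allows at
most $\exp\sum_T|T|h_x(T)$ posets. Since $q=e^{-2\kappa}$, their total weight is
at most $\exp\sum_T\phi_x(T)\le e^{-\delta\Delta}$.
\end{proof}

From now on $0<\eta\le1/100$.

\begin{definition}
Let $P$ have width $w$. A maximal antichain $A$ is a \emph{layer} if there are
maximal antichains $A^-$ and $A^+$, its \emph{neighbors}, such that $A^-,A,A^+$
are disjoint, each has at least $(1-\eta)w$ elements, and:
\begin{enumerate}[(L1)]
\item every element outside $A^-\cup A\cup A^+$ is above all of $A$ or below all
of $A$;
\item for $(X,Y)=(A^-,A)$ and $(A,A^+)$, no element of $Y$ is below an element of
$X$, and each element of either set is incomparable to between $(\sigma-\eta)w$
and $(\sigma+\eta)w$ elements of the other.
\end{enumerate}
\end{definition}

Note that $A^+$ consists of the elements above some but not all of $A$. By (L2),
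any $u\in A^-$ and $v\in A^+$ have an element of $A$ between them, so $u<v$. We
will often use the following fact.
\begin{equation}\label{eq:F}
\text{An antichain of size at least $2w/3$ that meets a layer $A$ lies in $A$.}
\end{equation}
Indeed, such an antichain lies in $A^-\cup A\cup A^+$. If it meets $A^+$, say,
then it misses $A^-$, and by (L2) its size is at most $2(\sigma+\eta)w<2w/3$.

In particular, distinct layers $A,A'$ are disjoint, and either they are neighbors
or one lies wholly below the other. Also $A'=A^+$ if and only if $A=A'^-$.

\begin{lemma}\label{lem:structure}
For every $\eta$ there is $\delta\in(0,\eta]$ such that the following holds for
$\Delta\ge1/\delta$. Suppose that $\Delta/2<\Delta(P)\le\Delta$ and that $P$ has no
$(\Delta,\delta)$-defect. Then $P$ has width $w\ge\Delta/7$, and every maximal
antichain of size at least $(1-\delta)w$ is a layer.
\end{lemma}

\begin{proof}
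Otherwise there is a sequence of counterexamples with $\delta\to0$ and
$\Delta\to\infty$. Sets and elements below depend on the index of this sequence,
and we pass to subsequences freely. An estimate proved for every choice of
elements holds uniformly, since we may make the worst choice.

Call a set \emph{negligible} if it has $o(\Delta)$ elements and
\emph{substantial} if it has $\Omega(\Delta)$ elements. The words ``almost all''
and the symbol $\approx$ allow negligible exceptions. Call a set \emph{thin} if it
spans $o(\Delta^2)$ comparable pairs.

A set with at most $\Delta^2/j$ comparable pairs has $O(\Delta)$ elements, because
$\Delta(P)\le\Delta$. We may assume that for each $j$ the largest such set has size
$(\omega_j+o(1))\Delta$. Let $\omega=\lim\omega_j$. Every thin set then has at most
$(\omega+o(1))\Delta$ elements, and by diagonalization some thin set has that many.
Call such a set a \emph{slab}. Say that $x$ is \emph{attached} to a slab if it is
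incomparable to almost all of it. Almost all elements of a slab are attached to it.

\smallskip\noindent\emph{Step 1: if $X\subseteq V_x$ is thin, then almost all of
$X$ lies in a thin basic set.}
After discarding a negligible set, each element of $X$ is comparable to fewer than
$r_0=o(\Delta)$ others in $X$. Choose $r\ge\sqrt\Delta$ with $r_0=o(r)$ and
$r=o(\Delta)$. Start from $S=\emptyset$. While some element of $X\cap R(S)$ is
comparable to more than $r$ others in $R(S)$, add it to $S$. This stops with
$|S|\le8\Delta/r$. Then $|X\setminus R(S)|\le r_0|S|=o(\Delta)$, and $X\cap R(S)$
lies in the thin set $R(S,r)$.

By the maximality of $\omega$, a slab to which $x$ is attached therefore differs
negligibly from a basic subset of $V_x$.

\smallskip\noindent\emph{Step 2: the neighborhood of one element.}
Fix $x$. Build $S\subseteq V_x$ from elements above $x$, adding one whenever this
enlarges $S^\uparrow$ by at least $\sqrt\Delta$. At the end $D^+=S^\uparrow$ is
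basic. The elements of $V_x\setminus D^+$ above $x$ form a thin set, since each is
below fewer than $\sqrt\Delta$ others in this set. So almost all of them lie in a
thin basic set $K^+$.

The part of $K^+$ below $x$ lies wholly below the part above $x$, so the smaller of
the two is negligible. If the part above $x$ is the smaller, replace $K^+$ by
$\emptyset$. In either case only a negligible part of $K^+$ is now below $x$. Define
$D^-$ and $K^-$ dually.

Let $X$ be the union of zero, one or two slabs to which $x$ is attached, each
replaced by a basic set as in Step 1. Put
\[
C^\pm=K^\pm\setminus(K^\mp\cup D^+\cup D^-\cup X),\qquad
E=V_x\setminus(D^+\cup D^-\cup C^+\cup C^-).
\]
Then $\Inc(x)\subseteq C^-\cup E\cup C^+$. Almost all of $X$ is in $E$, and almost
all of $E$ is in $\Inc(x)$. Hence $\phi_x(D^\pm)=0$ and
$\phi_x(E)=-2\kappa|E|+o(\Delta)$.

For $T\subseteq C^\pm$ let $s_T=|T\cap\Inc(x)|/|T|$. Up to a negligible set only two
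relations to $x$ occur on $T$. With $h$ the binary entropy, $h(s)+s\log q$ equals
$\log(1+q)=\kappa$ minus the relative entropy of $s$ with respect to $\sigma$. So
Pinsker's inequality gives
\[
\phi_x(T)\le\kappa|T|-2|T|(s_T-\sigma)^2+o(\Delta).
\]
We may split $C^+$ and $C^-$ by one more basic set, such as
$R(\{x'\})=\Inc(x')\cap V_x$ for $x'\in V_x$. Let $T$ run over the resulting pieces.
Since $x$ is not a defect,
\begin{equation}\label{eq:key}
2\kappa|E|+2\sum_T|T|(s_T-\sigma)^2\le\kappa(|C^+|+|C^-|)+o(\Delta)
\le2\kappa\omega\Delta+o(\Delta).
\end{equation}

With $X=\emptyset$ this gives $I_P(x)\le(3\omega+o(1))\Delta$ for every $x$, so
$\omega\ge1/6$. With two slabs it shows that any two slabs to which $x$ is attached
are almost equal. Consequently:
\begin{enumerate}[(a)]
\item Two slabs with a substantial intersection are almost equal.
\end{enumerate}
With one slab, equality is forced throughout \eqref{eq:key}. Writing $C^\pm(x)$ for
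$C^\pm$, we obtain:
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item If $x$ is attached to the slab $X$, then $C^-(x),X,C^+(x)$ are almost disjoint
slabs covering almost all of $\Inc(x)$. Only a negligible part of $C^+(x)$ is below
$x$, and dually. For $T=C^\pm(x)$, and for $T=C^\pm(x)\cap\Inc(x')$ with
$x'\in V_x$,
\[
|T\cap\Inc(x)|=\sigma|T|+o(\Delta).
\]
\end{enumerate}
Any $x'\ne x$ attached to $X$ has a common neighbor with $x$ in $G_P$, so it lies in
$V_x$ by \eqref{eq:tau}.

\smallskip\noindent\emph{Step 3: a sequence of slabs.}
Let $X'$ be a substantial set of elements attached to a slab $X$, and suppose that
$C^+(x)\approx Y$ for all $x\in X'$. By (b), each element of $X'$ is incomparable to
a fraction $\sigma+o(1)$ of $Y$, and any two are both incomparable to a fraction
$\sigma^2+o(1)$. Chebyshev's inequality gives:
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item Almost every element of $Y$ is incomparable to a fraction $\sigma+o(1)$ of
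$X'$ and above a fraction $1-\sigma+o(1)$ of $X'$. The dual statement also holds.
\end{enumerate}

Now let $X$ be any slab. The slabs $C^+(x)$, for attached $x\in X$, lie in a common
set of size $O(\Delta)$. By (a) they fall into boundedly many classes of almost equal
sets. So there are $X'\subseteq X$ and $Y$ as above. By (c), for almost every $u\in Y$
the slab $X$ has substantial parts both in $\Inc(u)$ and below $u$. Hence
$C^-(u)\approx X$ by (a) and (b). The dual argument now shows that $C^+(x)\approx Y$
for almost every $x\in X$.

Iterate this in both directions and discard negligible sets. We obtain slabs $X_j$,
$|j|\le100$, with $X_0\approx X$, such that every $x\in X_j$ is attached to $X_j$ and
has $C^\pm(x)\approx X_{j\pm1}$ whenever that index is in range. Since $\sigma<1/2$,
all of $X_i$ is below all of $X_j$ when $j\ge i+2$. By (c) we also have:
\begin{enumerate}[(a)]\setcounter{enumi}{3}
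\item An element below a substantial part of $X_j$ is below almost all of $X_{j+1}$.
An element above a substantial part of $X_j$ is below only a negligible part of
$X_{j+1}$. The dual statements also hold.
\end{enumerate}

\smallskip\noindent\emph{Step 4: there are no exceptional elements.}
Fix $x_0\in X_0$ and let $V^*=\{v:|\tau(v)-\tau(x_0)|\le10\Delta\}$. Since
$\omega\ge1/6$, \eqref{eq:tau} shows that $V^*$ lies above $X_{-100}$ and below
$X_{100}$. Given $v\in V^*$, take the largest $i$ such that $v$ is above a substantial
part of $X_i$. By (d), $v$ is attached to $X_{i+1}$. Thus $V^*$ is partitioned into
sets $A_j$, where $A_j$ consists of the elements attached to $X_j$.

Let $v\in A_j$ and $l<j$. By (d), only a negligible part of $X_l$ is above $v$. By (a)
and (b), at most a fraction $\sigma+o(1)$ of $X_l$ is incomparable to $v$. So $v$ is
above at least a fraction $1-\sigma-o(1)$ of $X_l$. If $l\le j-2$, then by (d) it is
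above almost all of $X_l$. The dual statements hold for $l>j$.

Now let $|j|\le1$. Any $v$ attached to $X_j$ has a common neighbor with $x_0$, so
$|\tau(v)-\tau(x_0)|\le2\Delta$. Hence $v\in A_j$ and $V_v\subseteq V^*$. The slabs
$C^\pm(v)$ lie in $V^*$, so each is almost equal to some $X_l$. By the previous
paragraph, $C^\pm(v)\approx X_{j\pm1}$.

Suppose that $u<v$ with $u,v\in A_j$. No element of $X_{j+1}\cap\Inc(u)$ is above $v$,
so almost all of this substantial set lies in $\Inc(v)$. This contradicts (b). Hence
$A_j$ is an antichain containing $X_j$, and so $A_j\approx X_j$. It is maximal, since
an element incomparable to all of it would be attached to $X_j$. In particular
$w=(\omega+o(1))\Delta\ge\Delta/7$.

We claim that $A_0$ is a layer with neighbors $A_{\pm1}$. The counts in (L2) follow
from (b). An element of $A_1$ below an element of $A_0$ would be below a substantial
part of $X_1$, which is impossible, and dually for $A_{-1}$. For (L1), elements outside
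$V^*$ are handled by \eqref{eq:tau}. If $v\in A_j$ with $j\ge2$ and $u\in A_0$, then
$v$ is above more than half of $X_1$ and $u$ is below more than half of it, so $u<v$.
The case $j\le-2$ is dual.

Finally, a maximal antichain $A$ of size at least $(1-\delta)w$ is a slab. Taking $X=A$
gives $A\subseteq A_0$, so $A=A_0$ is a layer. Thus the posets in our sequence are not
counterexamples.
\end{proof}

\section{Reduction to Posets with Bounded Windows}\label{sec:peel}
Fix $\eta$, take $\delta$ from Lemma~\ref{lem:structure}, and let $\Delta_0$ be a large
power of two. A \emph{peeling} of a poset is a run of the following procedure, in which
$P$ denotes the current poset. If $\Delta(P)\le\Delta_0$, stop. Otherwise let the
\emph{scale} $\Delta$ be the power of two with $\Delta/2<\Delta(P)\le\Delta$, perform one
of the steps below, and repeat.
\begin{enumerate}
\item If there is a $(\Delta,\delta)$-defect, delete one with the least value of $\tau$.
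This costs $\delta\Delta/3$.
\item Otherwise let $w$ be the width. The maximum antichains are disjoint layers. Delete
one element from each. This is a \emph{round at level $w$}. With $\ell_w$ the number of
maximum antichains $A$, it costs
\[
(1-\eta)\,\ell_w\log w+\kappa g_w,\qquad\text{where}\quad
g_w=\sum_A\big(2w-|A^-|-|A^+|\big).
\]
\end{enumerate}
A round lowers the width by one, so there is at most one round at each level. We put
$\ell_w=g_w=0$ if there is none. Let $\cost(P)$ be the least total cost of a peeling
of $P$.

\begin{theorem}\label{thm:peel}
For every $\eta$ and $\varepsilon>0$, if $\Delta_0$ is large enough, then for all
$n\ge1$ and $0<y\le q$,
\[
\frac1{n!}\sum_{P\text{ on }[n]}y^{e(P)}e^{\cost(P)}\le
e^{\varepsilon n}\sum_{k=0}^n\frac1{k!}
\sum_{\substack{Q\text{ on }[k]\\ \Delta(Q)\le\Delta_0}}y^{e(Q)} .
\]
\end{theorem}

\begin{proof}
Break ties between defects by labels, and choose the elements deleted in each round
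uniformly at random. A given peeling then has probability $\prod_ww^{-\ell_w}$. We bound
$e^{\cost(P)}$ by the expected exponential of the cost, and sum over $P$ and its peelings
by running the procedure backwards.

If the final poset $Q$ has $k$ elements, there are $n!/k!$ choices for the list of deleted
labels. Within a round we list them in the order of the least remaining labels of their
antichains. Given $Q$ and the list, it suffices to show that the reinsertions contribute a
factor of at most $e^{\varepsilon n}$. New incomparable pairs may be given weight $q\ge y$.

\smallskip\noindent\emph{Undoing a round.}
Let $P'$ be the poset after a round at level $w$. By \eqref{eq:F}, each reduced layer $A-x$
is a maximum antichain of $P'$ that meets no other maximum antichain. There are at most
$n/(w-1)$ antichains with this property. Suppose we are told which $\ell$ of them were
reduced.

This determines the sets $A^\pm$, and hence $g_w$. Indeed, an element of $P'$ is in $A^+$ if
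and only if it is above some but not all of $A-x$. A deleted element $x'\in A'$ is in $A^+$
if and only if $A'-x'\subseteq A^+$, by \eqref{eq:F}. By (L1), all relations of $x$ outside
$A^-\cup A^+$ are determined too. This includes the relation to another deleted element,
because of two layers that are not neighbors, one is wholly below the other.

At most $2\ell w-g_w$ pairs remain, each of them either incomparable or comparable in a known
direction. The contribution of these choices, including the probability and the cost, is at
most
\[
w^{-\ell}\cdot w^{(1-\eta)\ell}\psi^{g_w}\cdot q^{\ell(w-1)}(1+q)^{2\ell w-g_w}
=(\psi^2w^{-\eta})^\ell .
\]
Summing over all sets of reduced antichains, the empty set included, gives at most
$\exp(3nw^{-1-\eta})$.

\smallskip\noindent\emph{Undoing a run of defects.}
Suppose that $b$ defects are deleted consecutively at scale $\Delta$, with values
$t_1,\dots,t_b$ of $\tau$ at the times of deletion. If $\tau(x)<\tau(x')-5\Delta$, then
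deleting $x'$ changes neither $\tau(x)$ nor $V_x$, so it cannot turn $x$ into a defect. As we
always delete a lowest defect, $t_{i+1}\ge t_i-5\Delta-1$. Thus $t_i+6\Delta i$ is strictly
increasing, and there are at most $\binom{n+6\Delta b}b$ sequences $(t_i)$.

Use Lemma~\ref{lem:insert} and the bound $\binom sb\le\theta^{-b}e^{\theta s}$ with
$\theta=\Delta^{-2}$. The contribution of a run, possibly empty, is at most
\[
\sum_{b\ge0}\binom{n+6\Delta b}{b}e^{-\delta\Delta b/3}
\le e^{n/\Delta^2}\sum_{b\ge0}\big(\Delta^2e^{6/\Delta-\delta\Delta/3}\big)^b
\le e^{2n/\Delta^2}.
\]

At scale $\Delta$ the possible levels satisfy $\Delta/7\le w\le\Delta+1$. Allow one run at
the start of the scale and one after each level. The scale then contributes
$\exp(O(n\Delta^{-\eta}))$. The product over powers of two $\Delta>\Delta_0$ is at most
$e^{\varepsilon n}$ when $\Delta_0$ is large.
\end{proof}

\section{The Distribution of the Factors}\label{sec:factors}
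For $0<y\le q$ let $Z_n(y)=\frac1{n!}\sum_{P\text{ on }[n]}y^{e(P)}$. Let $F_n(y)$ be the same
sum over posets with exactly one factor. Taking linear sums shows that
$Z_{n+n'}\ge Z_nZ_{n'}$, and $Z_1=1$.

There are at most $k!\,4^{\Delta_0k}$ posets on $[k]$ with $\Delta(Q)\le\Delta_0$, as one sees
by choosing a linear extension and then the incomparable pairs. So by Theorem~\ref{thm:peel},
$Z_n$ grows at most exponentially. Hence $Z_n^{-1/n}$ tends to a limit $z=z(y)\in(0,1]$, and
$Z_nz^n\le1$ for all $n$.

Define a measure on isomorphism classes of posets by
\[
\nu_y(P)=\frac{z^{|P|}y^{e(P)}}{|\Aut P|}.
\]
It is multiplicative under linear sums. Theorem~\ref{thm:peel} gives
\begin{equation}\label{eq:tail}
\nu_y\big(|P|=n,\ \cost(P)\ge s\big)\le(n+1)\,e^{\varepsilon n-s}.
\end{equation}

\begin{proposition}\label{prop:gap}
For each $y\in(0,q]$, the sequence $F_n(y)z^n$ decays exponentially and has sum $1$.
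\end{proposition}

\begin{proof}
Take $\eta=1/100$, let $\varepsilon$ be small in terms of $\delta$, and choose $\Delta_0$
accordingly. By \eqref{eq:tail} we need only consider posets $P$ on $[n]$ with one factor and
with a peeling of cost at most $2\varepsilon n$. For each, fix such a peeling, with final poset
$Q$, and fix a linear extension. At most $2\varepsilon n$ elements are deleted.

We first find many places where $P$ is cheap to cut. Put $D=16\Delta_0$, and call an element
\emph{high} if it is deleted at a scale $\Delta\ge2D$. The other elements induce a poset with
windows at most $D$. For a high $x$, take the smallest interval of the linear extension
containing $x$ and the elements incomparable to it just before its deletion. Extend it by $4D$
positions at each end, and call the result $S_x$. It contains at most
$4\Delta+8D\le8\Delta$ elements of $Q$.

If $x$ is a defect, then $8\Delta$ is $24/\delta$ times its cost. If $x$ is deleted in a round,
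then $S_x$ contains an antichain of size at least $\Delta/7$, of which at most $\Delta_0+1$
elements survive. So $S_x$ contains at least $\Delta/14$ deleted elements. A finite family of
intervals has a subfamily with the same union that covers no point more than twice. It follows
that $\bigcup S_x$ has $O(\varepsilon n/\delta)$ elements.

For small $\varepsilon$ and large $n$, at least $n/2$ positions $t<n$ therefore lie outside this
union. For such a $t$, the elements within $4D$ positions of $t$ are not high and have windows at
most $D$ in $P$. An incomparable pair separated by the cut after position $t$ contains no high
element, so both its elements are within $2D$ positions of the cut.

Choose $k$ of these positions, cut there, and let $P'$ be the linear sum of the pieces. Then
$y^{e(P')}\ge y^{e(P)}$. We claim that each $P'$ arises in at most $C^k$ ways, where $C=C(D)$. We
removed at most $4D^2k$ edges from the connected graph $G_P$, so $P'$ has at most $4D^2k+1$
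factors. This leaves at most $2^{4D^2k}$ choices for the cuts.

The upper element $v$ of a pair removed at the cut $t$ lies above the cut and has
$\tau_{P'}(v)\le t+2D$. Every element with these two properties is one of the $2D$ elements after
the cut or is incomparable to one of them. So $P'$ and the cut determine a set of at most
$2D(D+1)$ candidates for $v$. The same holds for lower elements, and the claim follows.

The posets $P$ under consideration therefore have total $\nu_y$-weight at most
$C^k/\binom{\lceil n/2\rceil}k$. For $k=\lfloor n/(4C)\rfloor$ this is at most $2^{-k}$, which
proves the decay. Finally, $\sum Z_ns^n=(1-\sum F_ns^n)^{-1}$ has radius of convergence $z$, while
$\sum F_ns^n$ has a larger one. Hence $\sum F_nz^n=1$.
\end{proof}

So $\nu_y$ restricts to a probability law on posets with one factor. Let
$\Phi,\Phi_1,\Phi_2,\dots$ be independent with this law. The $\nu_y$-weight of a set of
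$n$-element posets is the probability that it contains the linear sum
$\Phi_1\oplus\dots\oplus\Phi_k$ for some $k\le n$. Write
\begin{equation}\label{eq:nu}
\nu_y(n,m)=\nu_y\big(|P|=n,\ e(P)=m\big)=\frac{|\PP_{n,m}|\,z^ny^m}{n!}.
\end{equation}
Conditioning $\nu_y$ on this event gives the isomorphism class of a uniform member of
$\PP_{n,m}$. Define
\[
\rho(y)=\frac{\E\,e(\Phi)}{\E|\Phi|},\qquad \rho_c=\rho(q),\qquad z_c=z(q).
\]
These are finite, because $e(\Phi)\le|\Phi|^2$ and $|\Phi|$ has an exponential tail.

\begin{lemma}
The map $y\mapsto\rho(y)$ is an increasing bijection from $(0,q]$ to $(0,\rho_c]$.
\end{lemma}

\begin{proof}
Fix $y_0$. The series $\sum F_n(y)s^n$ converges at $y=y_0$ for some $s>z(y_0)$, and at
$(s,y)=(z_c,q)$. By H\"older's inequality it converges in a neighborhood of $(z(y_0),y_0)$
relative to $\{y\le q\}$. It is smooth there, since $e(\Phi)\le|\Phi|^2$. Differentiating
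$\sum F_n(y)z(y)^n=1$ twice gives
\[
\frac{d\log z}{d\log y}=-\rho,\qquad
\frac{d\rho}{d\log y}=\frac{\E\,(e(\Phi)-\rho|\Phi|)^2}{\E|\Phi|}>0 .
\]
As $z\le1$, the first identity forces $\rho(y)\to0$ when $y\to0$.
\end{proof}

For $\rho=\rho(y)$ we define $\pi_\rho(j)=\E\,|\{x\in\Phi:I_\Phi(x)=j\}|\,/\,\E|\Phi|$. This law
has mean $2\rho$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Throughout this section $\nu=\nu_q$, $m=o(n^2)$ and $M\ge n^{3/4}$. The definitions give
\begin{equation}\label{eq:scales}
\begin{gathered}
L\asymp N^2/M\to\infty,\qquad J\asymp M^3/N^4\asymp W^2/L=o(M),\\
N\log M=O(J),\qquad W/M^{2/5}\to\infty.
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{eq:var}
J=\min_{0<x\le n}\Big(\frac{\gamma M^3}{x^4}+\frac25\,x\log M\Big),
\end{equation}
and any $x\le n$ at which the bracket is $(1+o(1))J$ satisfies $x\sim N$.

\subsection{The Profile of a Peeling}
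Fix a peeling of a poset $P$ and an integer $T>\Delta_0+1$. Let $\beta$ be the number of defects
deleted while the width exceeds $T$, and let $\beta(X)$ be the number of them that lie in a
set $X$.

\begin{lemma}\label{lem:profile}
Suppose that $\beta\le\delta T$. There are a finitely supported
$f:\mathbb Z\to\{0,1,\dots\}$ and disjoint antichains $B_i$ of $P$ of size $T+f(i)$, one for each
$i$ with $f(i)>0$, such that
\begin{gather}
\sum_{w>T}\ell_w\ge\|f\|_1-\beta,\qquad
\sum_{w>T}(w-T)\ell_w\le\tfrac12\big(\|f\|_2^2+\|f\|_1\big),\label{eq:p1}\\
\sum_{w>T}g_w\ge\tfrac12\big(\|\nabla f\|-4\beta\big)_+^2.\label{eq:p2}
\end{gather}
The width of $P$ is at most $T+\max f+\beta$, and $I_P(x)\ge(2a-2\eta)|B_i|-1$ for $x\in B_i$. On
any interval where $f>0$, the $B_i$ satisfy (ii) and (iii) of Theorem~\ref{thm:main}, with the
fraction in (iii) within $\eta$ of $\sigma$.
\end{lemma}

\begin{proof}
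We consider only rounds at levels above $T$. The \emph{remnant} of a set is the part not yet
deleted. Let $\BB$ consist of the maximum antichains of these rounds that are not remnants of
maximum antichains of earlier rounds. For $B\in\BB$, let $B^\pm$ be its neighbors in the round
where it appears.

We claim that in every later round the remnant of $B$ is a layer, whose neighbors are the
remnants of $B^\pm$. Suppose that this holds up to a round at level $w$. By \eqref{eq:F}, each round
so far removes at most one element of $B$. At the next round, of level $w'$, the remnant
therefore has at least $w'-\beta\ge(1-\delta)w'$ elements. It has lost at most $\beta+1<w/10$
elements since level $w$. By (L1) and (L2) it is still maximal, and the elements above (or below)
some but not all of it are the same as before, apart from deletions. Lemma~\ref{lem:structure}
now gives the claim. By \eqref{eq:F}, the members of $\BB$ are disjoint.

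Say that $B'$ \emph{follows} $B$ if in the last round the remnant of $B'$ is the upper neighbor of
the remnant of $B$. This splits $\BB$ into paths. Place the paths along $\mathbb Z$ with empty
places between them. Let $f=|B|-T$ at the place of $B$, and $f=0$ elsewhere.

Suppose that $B'\ne B$ appears no earlier than $B$. If $B'$ meets $B^+$, then by \eqref{eq:F} it
equals the remnant of $B^+$ when it appears. So $B'\subseteq B^+$ and $B'$ follows $B$. The case of
$B^-$ is dual. If $B'$ meets neither, then it lies wholly on one side of $B$ by (L1), and within a
path this side agrees with the order of the path. This proves (ii) and (iii). The bound on $I_P(x)$
follows from (L2). The bound on the width holds because only defects are deleted before the first
round.

Call $B$ \emph{active} at level $w$ if there is a round at that level in which its remnant is a
maximum antichain. Then $\ell_w$ is the number of active members of $\BB$. Once the width is at most
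$T$, the remnant of $B$ has at most $T$ elements. So $B$ is active at all but at most $\beta(B)$ of
the levels in $(T,|B|]$. This proves \eqref{eq:p1}.

Next we show that
\[
|B_i^+|\le T+f(i+1)+\beta(B_i^+).
\]
If $|B_i^+|>T+\beta(B_i^+)$, some round deletes an element of $B_i^+$. In the first such round the
remnant of $B_i^+$ has at least $|B_i^+|-\beta(B_i^+)$ elements, and by \eqref{eq:F} it is a maximum
antichain. It is thus the remnant of a member of $\BB$ that follows $B_i$, which gives the
inequality.

When $B_i$ is active at level $w$, its upper neighbor contributes at least $(w-|B_i^+|)_+$ to $g_w$.
Summed over the active levels, this is at least
\[
\tfrac12\big(f(i)-f(i+1)-\beta(B_i)-\beta(B_i^+)\big)_+^2 .
\]
The dual bound holds for the lower neighbor.

Finally, the sets $B_i^+$ are disjoint. Otherwise, in some round, distinct layers $A,A'$ would have
an element $v\in A^+\cap A'^+$. By symmetry assume that $A'=A^+$ or that $A$ is wholly below $A'$. In
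the first case $v\in A'$, and in the second $v$ is above all of $A$. Both are impossible. The same
holds for the sets $B_i^-$. So the error terms $\beta(B_i)+\beta(B_i^\pm)$ sum to at most $4\beta$,
and the triangle inequality in $\ell^2$ gives \eqref{eq:p2}.
\end{proof}

\subsection{A Lower Bound on the Cost}
In the next lemma $K$, $\eta$ and $\Delta_0$ are fixed, $n$ is large, and the constants in $O(\eta)$
are absolute.

\begin{lemma}\label{lem:cost}
Let $P$ have at most $\min\{n,KJ\}$ elements and $(1+o(1))M$ incomparable pairs, and let
$\cost(P)\le2J$. Take a cheapest peeling and $T=\lfloor\eta W\rfloor$. Then $\beta=o(W)$, and the
profile $f$ of Lemma~\ref{lem:profile} satisfies
\begin{gather}
a\|f\|_2^2\ge(1-O(\eta))M,\qquad
\frac\kappa2\|\nabla f\|^2\ge(1-O(\eta))\frac{\gamma M^3}{\|f\|_1^4},\label{eq:c1}\\
\frac\kappa2\|\nabla f\|^2+\frac25\|f\|_1\log M\le\cost(P)+O(\eta)J.\label{eq:c2}
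\end{gather}
In particular $\cost(P)\ge(1-O(\eta))J$.
\end{lemma}

\begin{proof}
Each defect counted by $\beta$ costs at least $\delta T/3$. So by \eqref{eq:scales},
$\beta\le6J/(\delta T)=o(W)$ and $\beta^2=o(J)$, and Lemma~\ref{lem:profile} applies. Since
$T\ge M^{2/5}$, the definition of the cost, \eqref{eq:p1} and \eqref{eq:p2} give \eqref{eq:c2}.

The final poset has at most $\Delta_0KJ=o(M)$ incomparable pairs. Deleting defects removes at most
$6J/\delta=o(M)$ pairs. An element deleted in a round at level $w$ removes at most $(2a+2\eta)w$
pairs. Hence
\[
(1-o(1))M\le(2a+2\eta)\sum_ww\ell_w .
\]
We claim that $\sum_w\min\{w,T\}\ell_w\le4TN=O(\eta M)$. If $N=n$, this holds because
$\sum\ell_w\le n$. Otherwise $J=\frac12N\log M$, and the sum is at most
\[
\frac T{\log T}\sum_w\ell_w\log w\le\frac{3JT}{\log T}\le4TN.
\]
Now \eqref{eq:p1} and $\|f\|_1\le KJ=o(M)$ give the first part of \eqref{eq:c1}.

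The linear interpolation $u$ of $f$ has $\int u=\|f\|_1$, $\int u'^2=\|\nabla f\|^2$ and
$\int u^2=\|f\|_2^2-\frac16\|\nabla f\|^2$. Here $\|\nabla f\|^2=O(J)=o(M)$ by \eqref{eq:c2}. So
\eqref{eq:nash} gives the second part of \eqref{eq:c1}. The last assertion follows from
\eqref{eq:var}, since $\|f\|_1\le n$.
\end{proof}

\subsection{A Matching Construction}
We round $N$ down to an integer, which affects none of the estimates.

\begin{lemma}\label{lem:lower}
If $M'$ is an integer with $M'\sim M$, then $\nu(N,M')\ge e^{-(1+o(1))J}$.
\end{lemma}

\begin{proof}
For real $s\in[L/2,2L]$ let $\lambda_i=2N\int_{(i-1)/s}^{i/s}u_0$. The quantity
$\frac12\sum\lambda_i^2+\sigma\sum\lambda_i\lambda_{i+1}$ is continuous in $s$ and equals
$(1+o(1))ML/s$. So it equals $M'$ for some $s\sim L$. Round the $\lambda_i$ up or down to integers
$n_i$ with sum $N$. Put $p=\sum n_in_{i+1}$ and $r=M'-\sum\binom{n_i}2$. Then $p\asymp M$ and
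$r=\sigma p+O(N)$.

Partition $[N]$ into antichains of sizes $n_i$ and order them as in \eqref{eq:layered}, leaving
exactly $r$ of the $p$ optional pairs incomparable. An element of the $i$th antichain satisfies
$\sum_{j\le i-2}n_j<\tau(x)\le\sum_{j\le i}n_j$. So the poset determines the index of each element up
to two choices, and it is produced at most $2^N$ times.

By Stirling's formula, $\binom prq^r=(1+q)^pe^{-O(N^2/M+\log M)}$. With \eqref{eq:layered} and
$N=o(J)$ this yields
\[
\log\nu(N,M')\ge-\frac\kappa2\sum_i(n_{i+1}-n_i)^2-\sum_i\log n_i!-o(J).
\]
The first term is $-(1+o(1))\kappa\pi^2N^2/L^3=-(1+o(1))\gamma M^3/N^4$. For the second,
$\sum\log n_i!\le N\log(2W)$. Write $N_*=(10\gamma M^3/\log M)^{1/5}$. Then
\[
N\log(2W)=\big(\tfrac25+o(1)\big)N\log M+N\log(N_*/N).
\]
The last term is at most $N_*$, which is $o(J)$ because $J\ge(\frac12-o(1))N_*\log M$ by
\eqref{eq:var}.
\end{proof}

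\subsection{Conclusion of the Proof of Theorem \ref{thm:main}}
Call a factor \emph{large} if it has more than $R=\log^2n$ elements. Let $P^*$ be the linear sum of the
large factors of $P$, and $P^\circ$ the linear sum of the others. We need three estimates.

First, Proposition~\ref{prop:gap} gives $c>0$ with
$\E\exp(c|\Phi|\mathbf 1_{|\Phi|>R})=1+o(1/n)$. So for a suitable absolute constant $K$,
\begin{equation}\label{eq:e1}
\nu\big(|P|=n,\ |P^*|>KJ\big)\le e^{-2J}.
\end{equation}

Second, the variables $(e(\Phi_i)-\rho_c|\Phi_i|)\mathbf 1_{|\Phi_i|\le R}$ are bounded by $R^2$ and have
mean $o(1/n)$. By Hoeffding's inequality, for every $n'\le n$,
\begin{equation}\label{eq:e2}
\nu\Big(|P|=n',\ \big|e(P^\circ)-\rho_c|P^\circ|\big|>\frac M{\log n}\Big)
\le2n\exp\Big(-\frac{M^2}{3n\log^{10}n}\Big)\le e^{-2J}.
\end{equation}
The last step uses $M\ge n^{3/4}$ and $J=O(M^{3/5}\log M+M^2/n^2)$.

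Third, $P$ is determined by $P^*$, $P^\circ$ and the places of the large factors. If $|P^*|\le KJ$, there
are at most $(n+1)^{KJ/R}=e^{o(J)}$ choices for these places. The posets $P^\circ$ of a given size have
total weight at most $1$. Fix $\eta$, and choose $\Delta_0$ so that \eqref{eq:tail} holds with
$\varepsilon=\eta/K$. Then
\begin{equation}\label{eq:e3}
\nu\big(|P|=n,\ |P^*|\le KJ,\ \cost(P^*)\ge s\big)\le e^{(\eta+o(1))J-s}.
\end{equation}

\smallskip\noindent\emph{Enumeration.}
By the renewal theorem, $\nu(|P|=n')$ is bounded below by a positive constant. Take $n'=n-N$. The posets
of this size that have a large factor or are counted in \eqref{eq:e2} have weight $o(1)$. Each of the
others has $m-e(P)\sim M$. Placing the posets of Lemma~\ref{lem:lower} on top of them gives
\begin{equation}\label{eq:low}
\nu(n,m)\ge e^{-(1+o(1))J}.
\end{equation}

Conversely, suppose that $|P|=n$ and $e(P)=m$, and that $P$ is counted in neither \eqref{eq:e1} nor
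\eqref{eq:e2}. Then $e(P^*)=M+\rho_c|P^*|+o(M)\sim M$, so $\cost(P^*)\ge(1-O(\eta))J$ by
Lemma~\ref{lem:cost}. By \eqref{eq:e3}, $\nu(n,m)\le e^{-(1-O(\eta))J}$. Since $\eta$ is arbitrary,
\eqref{eq:count} follows from \eqref{eq:nu}.

\smallskip\noindent\emph{Structure.}
Divide \eqref{eq:e1}--\eqref{eq:e3} by \eqref{eq:low}. For uniform $P\in\PP_{n,m}$ we find that with high
probability Lemma~\ref{lem:cost} applies to $P^*$ and $\cost(P^*)\le(1+2\eta)J$. Now let $\eta\to0$
sufficiently slowly. Then $T$ and $\beta$ are $o(W)$, and \eqref{eq:var}, \eqref{eq:c1} and \eqref{eq:c2}
force
\[
\|f\|_1\sim N,\qquad\frac\kappa2\|\nabla f\|^2\sim\frac{\gamma M^3}{N^4},\qquad a\|f\|_2^2\sim M.
\]
The upper bound in the last relation comes from \eqref{eq:nash}. So the interpolated and rescaled profile
$u_n(t)=f(Lt)/W$ satisfies
\[
\int u_n\to\frac12,\qquad\int u_n^2\to\frac38,\qquad\int u_n'^2\to\frac{\pi^2}2 .
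\]
These are the values for $u_0$.

We claim that suitable translates of $u_n$ converge uniformly to $u_0$. Move the maximum of $u_n$, which is
at least $3/4-o(1)$, to the origin. Any subsequence has a further subsequence converging weakly in $H^1$
and locally uniformly to some $u\ne0$. Each of the three integrals splits, up to $o(1)$, into those of $u$
and of $|u_n-u|$ (for the first, see \cite{BL}). Put $s=2\int u$ and $t=2\pi^{-2}\int u'^2$, both in
$(0,1]$. Applying \eqref{eq:nash} to the two pieces gives
\[
1\le s^{4/3}t^{1/3}+(1-s)^{4/3}(1-t)^{1/3}.
\]
This forces $s=t=1$. Hence $u_n\to u$ in $H^1$, and so uniformly. The limit is an optimizer of
\eqref{eq:nash} with the same integrals as $u_0$, so it is a translate of $u_0$. This proves the claim.

It follows that $\max f\sim W$, and that $f$ is positive on an interval of $k\sim L$ places, on which it
equals $W\sin^2(\pi i/k)+o(W)$. Lemma~\ref{lem:profile} gives (i)--(iii) and shows that $P^*$ has width
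$(1+o(1))W$. The other factors have width at most $R=o(W)$. This completes the proof. We note for later use
that the lemma also gives
\begin{equation}\label{eq:deg}
I_P(x)\ge(2a-o(1))|B_i|\qquad\text{for all }x\in B_i .
\end{equation}

\section{Distribution of the Window}\label{sec:window}
\begin{proof}[Proof of Theorem \ref{thm:window}]
Fix $y\in(0,q]$ and $j\ge0$, and let $\rho=\rho(y)$. The variable
$|\{x\in\Phi:I_\Phi(x)=j\}|-\pi_\rho(j)|\Phi|$ has mean zero and exponential tails. Consider the
$n$-element posets in which the proportion of elements with window $j$ differs from $\pi_\rho(j)$ by more
than a fixed amount. By Chernoff's bound they have $\nu_y$-weight $e^{-\Omega(n)}$. Hence
$I_P(U_n)\dto\pi_\rho$ whenever $\nu_y(n,m)=e^{-o(n)}$.

In case (ii) we have $J=o(n)$, so this condition holds with $y=q$ by \eqref{eq:low}.

In case (i), choose $y$ with $\rho(y)=\rho$, fix $\theta>0$, and take
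$\lfloor(1-\theta)n/\E|\Phi|\rfloor$ independent factors. With high probability they leave $n'\sim\theta n$
elements and $m'\sim\rho\theta n$ incomparable pairs to be supplied. A permutation of $[n']$ with $m'$
inversions gives a poset with these parameters. An automorphism sends each $x$ into $\{x\}\cup\Inc(x)$, so
this poset has at most $e^{2m'}$ automorphisms. Placing it on top shows that
$\nu_y(n,m)\ge e^{-O(\theta n)}$, and $\theta$ is arbitrary.

The vector $(|\Phi|,e(\Phi))$ has finite variance and takes the values $(1,0)$, $(2,1)$, $(3,2)$ and
$(3,3)$, whose differences generate $\mathbb Z^2$. The local limit theorem for $\lfloor n/\E|\Phi|\rfloor$
factors gives $\nu_y(n,\lfloor\rho n\rfloor)=\Omega(1/n)$. For large $C$, the probability that one of $n$
factors has more than $C\log n$ elements is $o(1/n)$. This finishes (i).

In case (iii) we have $M\sim m$ and $N/n\to\alpha$. The windows sum to $2m$, and by Theorem~\ref{thm:main}
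the lower bounds \eqref{eq:deg} already sum to $(2+o(1))m$. So, with an average error $o(m/n)$, the window
of $x$ is $2a|B_i|$ if $x\in B_i$, and $0$ if $x$ lies in no $B_i$. The element $U_n$ lies in some $B_i$ with
probability tending to $\alpha$. Given this, $i/k$ converges to a variable $t$ with density
$2\sin^2(\pi t)$ on $[0,1]$. Then $\sin^2(\pi t)$ has density $\frac2\pi\sqrt{s/(1-s)}$, which is that of
$\mathrm{Beta}(\frac32,\frac12)$. Since $2aW\sim\frac8{3\alpha}\cdot\frac mn$, the result follows.
\end{proof}

\section{Conclusions}\label{sec:conc}
Together with \cite{PST}, these results trace the random poset from bounded mean window to the
Kleitman--Rothschild regime. Several finer questions remain.

Comparing $J$ with a Gaussian cost of order $M^2/n$ suggests that the stack appears abruptly when $M$ is of
order $n^{5/7}(\log n)^{4/7}$. We have not proved this. We also expect that the largest factor has
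$(1+o(1))N$ elements, and that the elements outside it have window law $\pi_{\rho_c}$ whenever $\alpha<1$.
This would close the logarithmic gap between parts (ii) and (iii) of Theorem~\ref{thm:window}. Finally, our
error terms do not exclude a long chain among the $o(n)$ elements outside the stack, so the height of $P$
for $m\gg m_*$ is still to be determined.

\end{document}
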